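# Sharp limits of static and dynamic recycling of defective binary devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the binary Defect Combination Problem, a board of $MN$ components is chosen from a stock of $N$ so that a vote restores all of $\alpha N$ functions. We prove that a flux of components can be recycled with vanishing wastage only if $\alpha\le H(M)/D$, where $H$ is the binary entropy and $D$ is explicit. An online scheme attains this bound up to a factor $1-O(M^{1/13})$, and the optimal wastage is then $e^{-\Theta(\sqrt N)}$. We also prove closed formulae, with relative error a power of $M$, for the static capacity with or without tolerated faults. For small $M$ the two thresholds are distinct, and we find the exponent of the optimal yield between them.

## 1. Introduction

A device that fails its quality check usually still performs many of its functions. Challet and Johnson [1] proposed mounting such devices together so that they outvote each other's faults. This is the Defect Combination Problem (DCP).

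Challet and Pérez Castillo [2] computed the phase diagram of the binary DCP with the replica method, following earlier work on perceptrons with discrete couplings [3,4]. They also considered a flux of components passing through a stock of fixed size. From a mean-field recursion and small simulations, they concluded that nothing need be wasted when the load is sufficiently far below the static capacity.

Rigorous progress since then has mostly concerned couplings $\pm1$. At zero margin, the capacity predicted in [3] was established by Ding and Sun [5] and Huang [6], subject to numerical conditions for which Shmalo [7] has given a computer-assisted verification. Variational formulae for the free energy are also available [8,9]. For the couplings $0,1$ of the DCP, Stojnic [10] proved upper bounds. We know of no matching lower bound for the DCP, and of no rigorous result on its flux version. The flux problem has a difficulty of its own: each board that leaves biases the remaining stock, and almost every component must eventually be used.

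Here we treat both problems rigorously for boards of fixed size. The upper bounds hold for every ratio $M$ of board size to stock size, and the lower bounds match them up to a power of $M$. The main finding is a second transition, absent from [2], which separates zero wastage from wasteful recycling inside the fault-free phase.

Section 2 defines the model. Section 3 develops a comparison with a planted ensemble and treats the static problem. Section 4 treats the flux.

## 2. Model definitions

As in [2], component $i$ is a vector $\xi_i\in\{-1,1\}^P$, where $-1$ marks a defective function. The entries are independent with mean $-m/\sqrt N$. We call this the *null law*. A *board* is a set $S$ of $k$ components. Function $\mu$ works on $S$ if
$$\sum_{i\in S}\xi_i^\mu\ge\kappa\sqrt N,$$
and $S$ is *perfect* if all functions work. We let $N\to\infty$ with $k/N\to M\in(0,1)$ and $P/N\to\alpha>0$. This is the constrained DCP of [2].

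Write $x_i=\xi_i-\mathbb E\xi_i$ and $x(S)=\sum_{i\in S}x_i$. The condition becomes
$$x^\mu(S)\ge-(a+o(1))\sqrt k,\qquad a=-\frac{\kappa+mM}{\sqrt M}.\tag{1}$$
Thus $a$ is the safety margin of a random board, in standard deviations.

Let $G$ be a standard Gaussian variable with distribution function $\Phi$, and put $\psi=\Phi'/\Phi$. Let $H(M)=-M\log M-(1-M)\log(1-M)$. The static problem is governed by
$$I(f)=f\log\frac{f}{\Phi(-a)}+(1-f)\log\frac{1-f}{\Phi(a)},\qquad 0\le f<\Phi(-a).$$
The flux problem is governed by
$$D(a)=\sup_{\theta\ge0}\Lambda(a,\theta),\qquad \Lambda(a,\theta)=-\log\mathbb E\big[e^{-\theta G}1_{G\ge-a}\big]=-\frac{\theta^2}2-\log\Phi(a-\theta).\tag{2}$$

The function $\Lambda$ is strictly decreasing in $a$ and strictly concave in $\theta$. Its $\theta$-derivative, $\psi(a-\theta)-\theta$, is the mean of the Gaussian law reweighted by $e^{-\theta z}1_{z\ge-a}$. This mean decreases from $\psi(a)>0$ to $-a$. For $a>0$ the supremum is therefore attained at a unique $\theta(a)>0$, which is smooth in $a$. The reweighted law is then centred, and its relative entropy is $D(a)>I(0)$.

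Bounding the Gaussian density by $(2\pi)^{-1/2}$ gives $\Lambda\ge\log(\theta\sqrt{2\pi})-\theta a$. Hence
$$D(a)=\infty\quad(a\le0),\qquad D(a)\ge\log(1/a)-1\quad(a>0).\tag{3}$$

**Conventions.** The limit $N\to\infty$ is always taken first, and $n=1/M$. Positive constants $c,C,M_0$ may depend on $a$ and $f$, locally uniformly in $a$, but not on $M$ or $\alpha$. Primed constants may depend on all parameters except $N$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-c'\sqrt N}$ for large $N$. The norm $\|\cdot\|$ is Euclidean, and vector inequalities are coordinatewise.

We shall use the following estimate repeatedly. If $\zeta_1,\dots,\zeta_P\ge0$ are independent and $\mathbb P(\zeta_\mu>t)\le e^{-t}$, then
$$\|\zeta\|^2\le18P\quad\text{w.o.p.}\tag{4}$$
To see this, we may take the $\zeta_\mu$ exponential. For $\zeta\le\sqrt P$ we have $e^{\zeta^2/(2\sqrt P)}\le1+\zeta^2e^{\zeta/2}/(2\sqrt P)$, and the right side has mean $1+8/\sqrt P$. Truncation and Markov's inequality bound the failure probability by $(P+1)e^{-\sqrt P}$.

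## 3. Planted approach

We plant a good board, show that the resulting stock is close to a null stock, and correct the difference with a few spare components. Comparisons with a planted ensemble are familiar from the symmetric perceptron [11,12], and the use of spare variables appears in Kim and Roche [13]. The nearest moment calculation we know is that for sparse regression codes [14], where $N/k$ grows polynomially instead of staying fixed.

### 3.1. The planted ensemble

Let $g$ be a probability density with respect to the Gaussian law, of the form
$$g(z)=g_+e^{-\theta z}1_{z\ge-a}+g_-1_{z<-a},\qquad\theta\ge0,\quad0\le g_-<g_+e^{\theta a}.\tag{5}$$
It is bounded and jumps at $-a$. Constants in this subsection are uniform over compact sets of such parameters. In particular, $K=\mathbb E\,g(G)\log g(G)$ lies in $[c,C]$.

For an array $y$ of $N$ components and a board $S$, let
$$F_S(y)\propto\prod_{\mu=1}^Pg\big(y^\mu(S)/\sqrt k\big),$$
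normalized to have mean one under the null law. In the *planted ensemble*, $S$ is uniform and $y$ has density $F_S$ with respect to the null law. The marginal density of $y$ is
$$Z(y)=\binom Nk^{-1}\sum_{S'}F_{S'}(y).$$

**Lemma 1.** *Suppose $M\le M_0$ and $\alpha K\le H(M)$. In the planted ensemble, $\log Z\le k\omega$ w.o.p., where $\omega=n^{-c}$. If $\mathbb E[Gg(G)]=0$, one may take $\omega=Cn^{-2}\log n$.*

*Proof.* We begin with three one-dimensional estimates. Let $G'$ be an independent copy of $G$, and put
$$X=\sqrt\rho\,G+\sqrt{1-\rho}\,G',\qquad g_\rho(G)=\mathbb E[g(X)\mid G],\qquad\tau=1-\rho.$$

First, for $\rho$ close to $1$,
$$\mathcal B(\rho):=\mathbb E\sqrt{g(X)g_\rho(G)}\le1-c\sqrt\tau.\tag{6}$$
Indeed,
$$2(1-\mathcal B)=\mathbb E\Big(\sqrt{g(X)}-\sqrt{g_\rho(G)}\Big)^2\ge\mathbb E\operatorname{Var}\big(\sqrt{g(X)}\mid G\big).$$
The event $|\sqrt\rho\,G+a|\le\sqrt\tau$ has probability at least $c\sqrt\tau$. On it, $X$ lands within $2\sqrt\tau$ of the jump on either side with conditional probability at least $c$. The conditional variance is then at least $c$, which proves (6).

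Second, Jensen's inequality under the weight $g(X)$ gives $\mathbb E g_\rho\log g_\rho\le K+2\log\mathcal B(\rho)$. By (6), for a constant $\rho_1<1$ close enough to $1$ we have $\mathbb E g_{\rho_1}\log g_{\rho_1}\le\rho_1K-c$. For $\rho=t\rho_1$ with $t\le1$, Nelson's hypercontractive inequality [15] states that $\|g_\rho\|_{1+s}\le\|g_{\rho_1}\|_{1+ts}$ in the Gaussian $L^p$ norms. Since $g$ is bounded, Taylor expansion gives
$$\log\mathbb E g_{\rho_1}^{1+ts}\le ts(\rho_1K-c+Cs).$$
For small constants $s,c_1>0$ it follows that
$$\log\mathbb E g_\rho^{1+s}\le(1-c_1)s\rho K\qquad(\rho\le\rho_1).\tag{7}$$

Third, if $\mathbb E[Gg(G)]=0$, the first Hermite coefficient of $g$ vanishes, so
$$\mathbb E g_\rho^2\le1+C\rho^2.\tag{8}$$

For $T\subset S$, let $F_T$ be the null conditional expectation of $F_S$ given the components in $T$. Let $\bar F_j$ be its average over $|T|=j$, and let $\pi_j$ be the probability that a uniform board meets $S$ in $j$ components. Then
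$$\mathbb E[Z\mid S,(y_i)_{i\in S}]=\sum_{j=0}^k\pi_j\bar F_j.$$
By Markov's inequality it suffices to bound each term w.o.p.

Put $\rho=j/k$. The planted expectations of $F_T^s$, $F_T$ and $(F_T/F_S)^{1/2}$ factorize over $\mu$. Up to factors $e^{o(N)}$ they equal, respectively,
$$(\mathbb E g_\rho^{1+s})^P,\qquad(\mathbb E g_\rho^2)^P,\qquad\mathcal B(\rho)^P.$$
This holds uniformly in $j$: apply the central limit theorem along any subsequence on which $j/k$ converges, using that $g$ has bounded variation and only one discontinuity. We also have
$$PK\le k(\log n+1)+o(N),\qquad\pi_j\le\binom kj(k/N)^j,\qquad\binom kj\le(e/\rho)^j.$$

*Case $\rho\le\rho_1$.* Markov's inequality for $F_T^s$, a union bound over $T$, and (7) give w.o.p.
$$\log(\pi_j\bar F_j)\le k\rho\,[C\log(e/\rho)-c_1\log n]+o(N).$$
For a suitable $c_2>0$, the bracket is negative when $\rho\ge n^{-c_2}$. For smaller $\rho$ the bound is at most $Ckn^{-c_2}\log n$.

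In the centred case we use (8) instead when $\rho\le n^{-c_2}$. It gives w.o.p.
$$\log(\pi_j\bar F_j)\le\log\pi_j+Ck\rho^2\log n+o(N).$$
If $\rho\ge e^2/n$, then $\log\pi_j\le-k\rho+o(N)$, so the right side is at most $o(N)$. Otherwise it is at most $Ckn^{-2}\log n$.

*Case $\rho\ge\rho_1$.* For any fixed $\epsilon>0$, Chernoff's bound gives $\log F_S\le PK+\epsilon N$ w.o.p. Markov's inequality for $(F_T/F_S)^{1/2}$, a union bound, and (6) then give w.o.p.
$$\log(\pi_j\bar F_j)\le\log\pi_j+2\log\binom kj+(1-c\sqrt\tau)\log\binom Nk+2\epsilon N.$$
Now $\pi_j\binom Nk\le(e/\tau)^{k\tau}(eN/(k\tau))^{k\tau}$ and $\binom kj\le(e/\tau)^{k\tau}$. The right side is therefore at most
$$k\tau[\log n+4\log(e/\tau)]-ck\sqrt\tau\log n+3\epsilon N.$$
This is at most $3\epsilon N$, provided $\rho_1$ was chosen close enough to $1$. Taking $\epsilon$ small compared with $M\omega$ completes the proof. ∎

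We next convert the likelihood bound into a coupling, built one entry at a time in the manner of Marton [16].

**Lemma 2.** *Under the assumptions of Lemma 1, there are numbers $\epsilon_{i\mu}(y)\in[0,1]$ with the following properties.*

*(a) Flipping the entries of the planted array $y$ independently, with probabilities $\epsilon_{i\mu}(y)$, produces an array $u$ with exactly the null law.*

*(b) W.o.p., $\sum_{i,\mu}\epsilon_{i\mu}^2\le Ck\omega$.*

*(c) If a set $A$ of components is independent of the flips given $y$, then w.o.p.*
$$\|y(A)-u(A)\|\le4\Big(|A|\sum_{i\in A}\sum_\mu\epsilon_{i\mu}^2\Big)^{1/2}+9\sqrt P.\tag{9}$$

*Proof.* Order the entries $e=(i,\mu)$. Let $p$ be the null law of an entry, and let $q_e$ be the conditional law of $y_e$ given the earlier entries of $y$. Set $\epsilon_e=(1-p(y_e)/q_e(y_e))_+$. Given the earlier entries of both arrays, $u_e$ has law $p$. This proves (a).

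Let $\chi_e=\sum_v\sqrt{p(v)q_e(v)}$. Both values of $p$ exceed $1/3$, so
$$\epsilon_e^2\le9\,d_{\rm TV}(p,q_e)^2\le9(1-\chi_e^2)\le-18\log\chi_e.$$
By successive conditioning, the variable
$$Z^{-1/2}\prod_e\chi_e^{-1}=\prod_e\chi_e^{-1}\sqrt{p(y_e)/q_e(y_e)}$$
has planted mean one. Hence $-\sum_e\log\chi_e\le\frac12\log Z+\sqrt N$ w.o.p., and Lemma 1 gives (b).

Given $y$ and $A$, let $L_\mu$ count the flips of function $\mu$ within $A$. These counts are independent, with means $\lambda_\mu=\sum_{i\in A}\epsilon_{i\mu}$, and $\mathbb Ee^{L_\mu}\le e^{2\lambda_\mu}$. So (4) applies to $(L_\mu-2\lambda_\mu)_+$. Each flip changes a sum by $2$, and $\lambda_\mu^2\le|A|\sum_{i\in A}\epsilon_{i\mu}^2$. This gives (9). ∎

### 3.2. Correcting a board

We use Spencer's theorem [17] in the rounding form that follows from [18]. If $z_1,\dots,z_r\in[-2,2]^P$ and $t\in[0,1]^r$, there is $\sigma\in\{0,1\}^r$ with
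$$\Big\|\sum_i(\sigma_i-t_i)z_i\Big\|_\infty\le C\sqrt{r\log(2+P/r)}.\tag{10}$$
Let $\Delta(r)$ denote the right side with a sufficiently large absolute constant.

**Lemma 3.** *Let $r$ be of order $N$.*

*(a) There is an absolute $c_0>0$ such that $2r$ null components have the following property w.o.p. For every $v$ with $\|v\|\le c_0r$, some set $R$ of $r$ of them satisfies $\|x(R)-v\|_\infty\le\Delta(r)$.*

*(b) If $b$ is a power of two, any set $A$ of $br$ components splits into $b$ sets of size $r$ whose sums are within $\Delta(r)$ of $x(A)/b$ in every coordinate.*

*Proof.* (a) We use the block decomposition standard in compressed sensing [19]. Arrange the components in pairs $(x_i,x_i')$. The Minkowski sum $\mathcal K$ of the segments $[x_i,x_i']$ has support function
$$\mathsf h(w)=\sum_i\max(w\cdot x_i,\,w\cdot x_i').$$
Its increments are bounded by the seminorm $\mathsf p(w)=\sum_i(|w\cdot x_i|+|w\cdot x_i'|)$.

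For a unit vector $w$, the terms of each sum are independent and uniformly subgaussian. Those of $\mathsf h$ have mean $\frac12\mathbb E|w\cdot(x_i-x_i')|\ge c$, by comparison of second and fourth moments. Thus $\mathsf h(w)\ge2c_0r$ and $\mathsf p(w)\le Cr$, except with probability $2e^{-cr}$.

Let $\ell=\min(P,\lfloor c_3r/\log(2+P/r)\rfloor)$. Take a net of small fixed mesh on the unit sphere of each $\ell$-dimensional coordinate subspace. These nets have at most $(CP/\ell)^\ell$ points in all. For small $c_3$, a union bound and approximation show that w.o.p.
$$\mathsf h(w)\ge c_0r\|w\|,\qquad\mathsf p(w)\le Cr\|w\|$$
for all $w$ with at most $\ell$ nonzero entries.

Split a general $w$ into blocks $w_0,w_1,\dots$ of $\ell$ entries, in order of decreasing modulus. Then $\sum_{j\ge1}\|w_j\|\le\|w\|_1/\sqrt\ell$, and this sum is empty if $\ell=P$. Hence
$$\mathsf h(w)\ge c_0r\|w\|-\tfrac12\Delta(r)\|w\|_1.$$
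Comparing support functions, every $v$ with $\|v\|\le c_0r$ is within $\Delta(r)/2$ of a point of $\mathcal K$ in the maximum norm. Round that point by (10), with $z_i=x_i-x_i'$.

(b) We halve recursively, as in [20]. Pairing the components and applying (10) with $t_i=1/2$ splits a set of size $2^{j+1}r$ into two equal halves. The error is at most $C\sqrt{2^jr\log(2+P/r)}$. Later halvings divide this error by $2^j$, and the resulting series converges. ∎

### 3.3. Fault-free, critical and imperfect regimes

**Theorem 1.** *Let $0\le f<\Phi(-a)$. The following hold with probability tending to one.*

*(i) If $\alpha I(f)>H(M)$, every board has more than $fP$ faulty functions.*

*(ii) If $M\le M_0$ and $\alpha I(f)\le(1-M^c)H(M)$, some board has at most $fP$ faulty functions.*

*Proof.* A given board has at most $fP$ faults with probability at most $e^{-PI(f)+o(N)}$. A union bound gives (i).

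For (ii), take $\omega=n^{-c}$ from Lemma 1, and set $\eta=\omega^{1/4}$, $\delta=\omega^{1/10}$ and $r=\lfloor\eta k\rfloor$. Put $2r$ components aside. On the other $N-2r$, consider the planted ensemble with boards of size $k-r$. Use the density (5) with $\theta=0$, jump at $-(a-\delta)$, and mass $(f-\delta)_+$ to the left of the jump.

Then $K\le I(f)+C\delta$, while $\log\binom{N-2r}{k-r}\ge(1-C\eta)NH(M)$. So Lemma 2 applies whenever $\alpha I(f)\le(1-C\delta)H(M)$.

Identify the real components with $u$. By (9), w.o.p.
$$\|y(S)-u(S)\|\le Ck\sqrt\omega\le c_0r.$$
Lemma 3(a) supplies $r$ of the spare components that complete $S$ to a board whose sum is within $\Delta(r)$ of $y(S)$ in every coordinate. With probability tending to one, at most $fP$ coordinates of $y(S)$ lie below $-(a-\delta)\sqrt{k-r}$. Finally, $P\le Ck\log n$, so both $\Delta(r)$ and $\eta\sqrt k$ are negligible against $\delta\sqrt k$ for small $M$. All the other coordinates therefore satisfy (1). ∎

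At $f=0$ the theorem locates the static transition at
$$\alpha_c=\big(1-O(M^c)\big)\frac{H(M)}{-\log\Phi(a)}.\tag{11}$$
Here and below, such a formula means that the transition is confined to the stated window. For $f>0$ the theorem gives the load at which the optimal fraction of faulty functions reaches $f$.

The entropy follows as well. In the range of (ii) with $f=0$, the number $\mathcal N$ of perfect boards satisfies, with probability tending to one,
$$-M^cH(M)-o(1)\le\frac1N\log\mathcal N-\big[H(M)+\alpha\log\Phi(a)\big]\le o(1).$$
The upper bound is Markov's inequality. If the lower bound failed by a fixed amount, we could add independent functions up to the load $(1-M^c)H(M)/I(0)$. The conditional expected number of surviving boards would tend to zero, contradicting (ii).

## 4. Flux recycling

Now independent components arrive one at a time at a stock with $N$ places. A *scheme* may admit the next component if a place is free, ship a perfect board from the stock, or discard a component. It must eventually admit every component.

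The *yield* of a scheme is the lower limit, as $T\to\infty$, of the expected fraction of the first $T$ components shipped before the next one is admitted. Let $Y_N$ be the supremum of the yield over schemes, so that $1-Y_N$ is the optimal wastage. Our upper bounds on $Y_N$ hold even for schemes that know the whole flux in advance. Our constructions are randomized and use only components already admitted.

**Theorem 2.**

*(i) For every $M$, if $\alpha D(a)>H(M)$, then $\limsup_NY_N<1$. In particular, this holds at every load when $\kappa+mM\ge0$.*

*(ii) If $a>0$, then for every $M$ and all sufficiently small $\alpha$ we have $1-Y_N=e^{-\Theta(\sqrt N)}$.*

*(iii) If $a>0$, $M\le M_0$ and $\alpha D(a)\le(1-CM^{1/13})H(M)$, then $1-Y_N=e^{-\Theta(\sqrt N)}$.*

Thus a zero-wastage phase exists exactly when $\kappa+mM<0$, and it ends at
$$\alpha_0=\big(1-O(M^{1/13})\big)\frac{H(M)}{D(a)}.\tag{12}$$
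Since $D(a)>-\log\Phi(a)$, for small $M$ this lies below (11) by a constant factor. The reason is conservation of quality. A single board can use better-than-average components, but boards that exhaust the flux cannot, so their sums in (1) must average to zero.

Beyond $\alpha_0$ the yield collapses.

**Theorem 3.** *Fix $a\in\mathbb R$ and $\bar a$ with $\max(a,0)<\bar a\le a+\psi(a)$, and let $\alpha=H(M)/D(\bar a)$. As $M\to0$, both $\liminf_NY_N$ and $\limsup_NY_N$ equal $M^{\gamma+o(1)}$, where*
$$\gamma=\frac{(\bar a-a)^2}{2D(\bar a)}.$$

We have $D(a+\psi(a))=-\log\Phi(a)-\psi(a)^2/2$. The loads in Theorem 3 therefore run from the zero-wastage threshold to beyond the static capacity.

### 4.1. Bounds for all schemes

A finite stock can reorder a stream in only a limited number of ways, an idea studied by Ahlswede, Ye and Zhang [21]. We combine it with conservation of quality.

**Lemma 4.** *Let $0<Y<1$ and $h=\sqrt{2(M/\alpha)\log(1/Y)}$. If some $\theta\ge0$ satisfies*
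$$\alpha[\Lambda(a,\theta)-\theta h]>H(M)+MH(Y)/Y,\tag{13}$$
*then $Y_N\le Y$ for large $N$.*

*Proof.* Fix a large $N$ and let $T\to\infty$. Suppose that $J=\lceil YT/k\rceil$ boards $B_1,\dots,B_J$ are shipped, in this order, from the first $T$ components. Let $A$ be their union.

When $B_j$ is shipped, every member of $A\setminus(B_1\cup\dots\cup B_{j-1})$ that has already arrived is in stock. So $B_j$ lies among the $N$ earliest members of this set. The number of possible schedules is therefore at most $\binom T{Jk}\binom Nk^J$.

The qualities $Q_i=P^{-1/2}\sum_\mu x_i^\mu$ satisfy $\mathbb Ee^{tQ_i}\le e^{t^2/2}$. Jensen's inequality and the law of large numbers give, simultaneously for all $A$,
$$\exp\Big(\frac t{|A|}\sum_{i\in A}Q_i\Big)\le\frac1{|A|}\sum_{i\le T}e^{tQ_i}\le\frac{e^{t^2/2}}Y+o(1).$$
Taking $t=\sqrt{2\log(1/Y)}$, we obtain
$$\sum_{j,\mu}x^\mu(B_j)/\sqrt k\le JP(h+o(1)).\tag{14}$$

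For a fixed schedule the $JP$ summands are independent. By Chernoff's bound and the central limit theorem, they satisfy both (1) and (14) with probability at most
$$\exp\big(-JP[\Lambda(a,\theta)-\theta h-o(1)]\big).$$
The error terms vanish as $T\to\infty$ and then $N\to\infty$. Under (13), for large $N$, the union bound over schedules tends to zero as $T\to\infty$. ∎

Taking $Y$ close to $1$ proves Theorem 2(i).

Some wastage is unavoidable at every load. Consider $L=\lceil N^{3/2}\rceil$ consecutive arrivals. If nothing is discarded while they are admitted, counting votes for the first function gives
$$\sum_i\xi_i^1\ge-|\kappa|\sqrt N\,(L+N)/k-2N\ge-C'N.$$
By Stirling's formula, the $L$ arrivals violate this inequality with probability at least $e^{-O(\sqrt N)}$. Hence $1-Y_N\ge e^{-O(\sqrt N)}$. For parts (ii) and (iii) it remains to construct schemes.

### 4.2. Small loads

Our schemes work in rounds, each admitting a fixed number of components and shipping as many. It is enough that each round succeeds w.o.p., uniformly in its index. If the failure probability is at most $e^{-c'\sqrt N}$, run epochs of $\lceil e^{c'\sqrt N/2}\rceil$ rounds. Discard the stock after each epoch, and discard the rest of an epoch after any failure. The wastage is then $e^{-\Omega(\sqrt N)}$.

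A spell of poor components will be stored as a debt and repaid slowly. Let $X_j$ be i.i.d. vectors with independent centred coordinates, subgaussian with variance parameter $v$. For $\beta>0$, put $d_0=0$ and $d_j=(d_{j-1}+X_j-\beta)_+$. Time reversal and Doob's inequality give the classical queueing bound $\mathbb P(d_j^\mu>t)\le e^{-2\beta t/v}$. By (4), for each $j$,
$$\|d_j\|\le Cv\sqrt P/\beta\quad\text{w.o.p.}\tag{15}$$

*Proof of Theorem 2(ii).* Take $r=\lfloor\eta k\rfloor$, with $\eta$ so small that $2r\le k$, $k+r\le N$, and $\Delta(r)\le a\sqrt k/8$ whenever $P\le r$.

In round $j$, admit $k$ components, with sum $X_j$, and set $d_j=(d_{j-1}-X_j-a\sqrt k/2)_+$. For small $\alpha$, (15) gives $\|d_j\|\le c_0r$. By Lemma 3(a), the first $2r$ new components contain a *reserve* $R_j$ of size $r$ with $\|x(R_j)+d_j\|_\infty\le\Delta(r)$. The initial reserve $R_0$ is chosen in the same way from $2r$ components, and the other $r$ are discarded.

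Ship $R_{j-1}$ together with the new components outside $R_j$. This board has sum
$$X_j+x(R_{j-1})-x(R_j)\ge X_j+d_j-d_{j-1}-2\Delta(r)\ge-\tfrac34a\sqrt k,$$
so it is perfect. ∎

### 4.3. Zero-wastage regime, $\alpha<\alpha_0$

Near the threshold we must prevent the bias left by each selection from affecting later selections. We do so by selecting from a *virtual* stock that has exactly the null law at all times. The differences between virtual and real components then simply add up, and they are corrected when the components leave.

Set $\eta=n^{-1/6}$ and $\delta=n^{-1/13}$, and let $b$ be a power of two in $[n^{9/10},2n^{9/10})$. Put
$$r=\lfloor\eta k\rfloor,\qquad b_1=\lceil\eta b\rceil,\qquad k_0=k-6r,\qquad N_0=N-2bk.$$
Use the planted ensemble with sizes $N_0,k_0$ and the centred density
$$g(z)\propto e^{-\theta(a-\delta)\,z}\,1_{z\ge-(a-\delta)},$$
where $\theta(\cdot)$ is the maximizer in (2). Then $K=D(a-\delta)\le(1+C\delta)D(a)$, and $\log\binom{N_0}{k_0}\ge(1-C\delta)NH(M)$. Under the hypothesis of Theorem 2(iii), Lemma 2 therefore applies with $\omega=Cn^{-2}\log n$. We also have $P\le Ck\log n$.

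**The main stock.** Each of $N_0$ places holds a real component and a virtual one. Initially they coincide. Let $u^{(t)}$ be the virtual array before step $t$. A step consists of three operations.

1. Draw $(y^{(t)},S_t)$ from its conditional law given $u=u^{(t)}$ in the coupling of Lemma 2.
2. Remove the real components in the places $S_t$. They form the *core* $\mathcal C_t$, whose virtual sum is $V_t=y^{(t)}(S_t)$.
3. Fill these places with new arrivals, used as both real and virtual components. In the other places set $u_i^{(t+1)}=y_i^{(t)}$.

In the planted ensemble, the components outside $S$ are null given $S$ and its components. By induction, $u^{(t+1)}$ is null and independent of $(S_t,V_t)$. All later pairs $(S_{t'},V_{t'})$ depend only on $u^{(t+1)}$ and new randomness. This has two consequences.

- The pairs $(S_t,V_t)$ are i.i.d., with $S_t$ uniform. The coordinates of $V_t$ are independent, are at least $-(a-\delta)\sqrt k$, and have mean $o(\sqrt k)$. Since $g$ is bounded, they are subgaussian with variance parameter $Ck$.
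- Given $y^{(s)}$, the flips $\varphi_s=y^{(s)}-u^{(s)}$ are independent of $(S_t)_{t\ge s}$.

A round consists of $b+b_1$ steps. Let $W_j$ be the sum of the real main stock after round $j$, and let $W_0$ be its initial value.

**Lemma 5.** *Put $\mathcal E=Ck\sqrt{n\log n}$. For each $j\ge1$, w.o.p.,*
$$\|W_{j-1}\|\le\mathcal E,\qquad\sum_{t\in\text{round }j}\|V_t-x(\mathcal C_t)\|\le\mathcal E.$$

*Proof.* Let $t_0$ be the first step of round $j$. Let $A_{s,t}$ be the set of places not vacated at any of the steps $s,\dots,t-1$. A virtual component differs from the real one by the flips made since its arrival, so
$$V_t-x(\mathcal C_t)=\sum_{s\le t}\varphi_s(A_{s,t}\cap S_t),\qquad W_{j-1}=\sum_iu_i^{(t_0)}-\sum_{s<t_0}\varphi_s(A_{s,t_0}).\tag{16}$$

We first bound $a_\ell=|A_{t_0-\ell,t_0}|$. Any $i$ given places all survive $\ell$ steps with probability at most $(1-k_0/N_0)^{i\ell}\le e^{-i\ell/(2n)}$. The factorial moments of $a_\ell$ are thus at most those of a Poisson variable of mean $\lambda=Ne^{-\ell/(2n)}$. Hence $\mathbb P(a_\ell\ge z)\le(e\lambda/z)^z$ for $z\ge\lambda$. For
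$$z=z_\ell:=\max\Big(e^2Ne^{-\ell/(4n)},\ \frac{n^{-2}\sqrt N}{1+\ell/(4n)}\Big),$$
this probability is at most $e^{-\sqrt N/n^2}$. Moreover $z_\ell<1$ at $\ell_*=\lceil4\sqrt N/n\rceil$, and $a_\ell$ is nonincreasing. So w.o.p.
$$a_\ell=0\quad(\ell\ge\ell_*),\qquad\sum_\ell\sqrt{a_\ell}\le Cn\sqrt N.$$

By the second consequence above, (9) applies to every term $\varphi_s(\cdot)$ in (16). Fix $s=t_0-\ell$. As $t$ runs over the round, the sets $A_{s,t}\cap S_t$ are disjoint subsets of $A_{s,t_0}$. The Cauchy–Schwarz inequality and Lemma 2(b) give
$$\sum_t\|\varphi_s(A_{s,t}\cap S_t)\|\le C\sqrt{a_\ell k\omega}+18b\sqrt P.$$
The same bound holds for $\|\varphi_s(A_{s,t_0})\|$. For the at most $2b\le n$ steps $s$ inside the round, it holds with $N$ in place of $a_\ell$. Summing over $s$ gives
$$Cn\sqrt{Nk\omega}+18b(\ell_*+2b)\sqrt P\le Ck\sqrt{n\log n}.$$
Finally $u^{(t_0)}$ is null, so (4) gives $\|\sum_iu_i^{(t_0)}\|\le C\sqrt{NP}$, which is of the same order or smaller. ∎

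*Proof of Theorem 2(iii).* Write $\Delta=\Delta(r)$. Our parameters satisfy
$$\frac{\mathcal E}{b_1r}\le Cn^{-1/15}\sqrt{\log n},\qquad\frac{\Delta}{\delta\sqrt k}\le Cn^{-1/156}\sqrt{\log n}.\tag{17}$$
Both ratios are as small as we please when $M_0$ is small.

Besides the main stock, we carry a reserve $R_j$ of $br$ components from round to round. In each round we perform the $b+b_1$ steps and then admit $6br-b_1k_0\ge4br$ auxiliary components. This makes $bk$ arrivals in all, whose sum we call $X_j$. The total stock never exceeds $N_0+br+bk\le N$. The round is completed in three stages.

*Patching.* Dismantle the $b_1$ cores with the largest errors $\|V_t-x(\mathcal C_t)\|$. By Lemma 5 and (17), each of the other $b$ cores has error at most $\mathcal E/b_1\le c_0r$. Assign $2r$ auxiliary components to each of them. By Lemma 3(a), adding $r$ of these brings its sum within $\Delta$ of $V_t$ in every coordinate.

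*Renewing the reserve.* Let $U_j$ be the sum of all the $V_t$ of the round, and put $\beta=b\delta\sqrt k/8$. Define $d_j=d_j'+d_j''$, starting from zero, by
$$d_j'=(d_{j-1}'-X_j-\beta)_+,\qquad d_j''=(d_{j-1}''+U_j-\mathbb EU_j-\beta)_+.$$
The two queues depend on each other, but (15) applies to each separately. Thus w.o.p. $\|d_j\|\le C\sqrt{kP}/\delta\le\mathcal E$. Since $\mathbb EU_j^\mu=o(\sqrt k)$, we also have
$$X_j+d_j-d_{j-1}\ge U_j-3\beta.\tag{18}$$

By Lemma 5 and (17), $\|W_j+d_j\|\le2\mathcal E\le c_0br$. From another $2br$ auxiliary components, Lemma 3(a) selects $R_j$ with
$$\|x(R_j)+W_j+d_j\|_\infty\le\Delta(br)\le b\Delta.\tag{19}$$
The initial reserve $R_0$ is chosen in the same way, and its $br$ unused candidates are discarded.

*Sharing out the rest.* Pool the dismantled cores, the old reserve $R_{j-1}$ and all unused auxiliary components. The pool has
$$b_1k_0+br+(6br-b_1k_0-2br)=5br$$
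members. By conservation, its sum $\Pi$ equals
$$X_j+[W_{j-1}+x(R_{j-1})]-[W_j+x(R_j)]$$
minus the sums of the patched cores. Using (19) and then (18),
$$\Pi\ \ge\ \sum_{t\text{ dismantled}}V_t-3\beta-3b\Delta\ \ge\ -b_1a\sqrt k-3\beta-3b\Delta\ \ge\ -\tfrac12b\delta\sqrt k.$$

Split the pool by Lemma 3(b) into $b$ parts of size $5r$, and attach one part to each patched core. Each resulting board has $k_0+r+5r=k$ components. By (17), its sum is at least
$$-(a-\delta)\sqrt k-\Delta-\tfrac12\delta\sqrt k-\Delta(5r)\ge-(a-\delta/4)\sqrt k.$$
So w.o.p. all $b$ boards are perfect, and the round discards nothing. ∎

### 4.4. Wasteful regime, $\alpha>\alpha_0$

*Proof of Theorem 3.* For the upper bound, apply Lemma 4 with $Y=M^{\gamma_1}$, where $0<\gamma_1<\gamma$. As $M\to0$,
$$h\to h_1=\sqrt{2\gamma_1D(\bar a)}<\bar a-a,\qquad\frac{H(M)+MH(Y)/Y}{\alpha}\to D(\bar a)+\frac{h_1^2}2.$$
By (2),
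$$\Lambda(a,\theta)-\theta h_1-h_1^2/2=\Lambda(a+h_1,\theta+h_1).$$
The derivative of $\Lambda(\bar a,\cdot)$ at $\bar a-a$ is $\psi(a)-(\bar a-a)\ge0$, so $\theta(\bar a)\ge\bar a-a>h_1$. We may therefore take $\theta=\theta(\bar a)-h_1$. Since $\Lambda(a+h_1,\theta(\bar a))>D(\bar a)$, condition (13) holds for small $M$.

For the lower bound, we screen the flux so that it imitates a better manufacturing process. Fix $\epsilon>0$ and put $h=\bar a-a+2\epsilon$. Let $p$ be the null law of an entry, and let $\tilde p$ be the law with $m$ replaced by $m-h/\sqrt M$. With threshold $\kappa+\epsilon\sqrt M$, a $\tilde p$-flux has margin $\bar a+\epsilon$. For small $M$, Theorem 2(iii) recycles it with vanishing wastage.

Let $\tilde\xi$ be a $\tilde p$-component, and put
$$L_\mu=\sum_{\nu\le\mu}\log\frac{\tilde p(\tilde\xi^\nu)}{p(\tilde\xi^\nu)},\qquad\Gamma=(1+\epsilon)\frac{h^2\alpha}{2M}.$$
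The walk $L_\mu$ has steps of size $O(k^{-1/2})$. Its final mean and variance tend to $h^2\alpha/(2M)$ and $h^2\alpha/M$. Call $\tilde\xi$ *exceptional* if the walk ever exceeds $\Gamma$. By Kolmogorov's inequality this has probability $O_\epsilon(M/\alpha)$, which tends to zero with $M$.

Define $\xi$ by copying $\tilde\xi$ up to and including the first passage above $\Gamma$, or entirely if there is none. After that passage, turn each $+1$ into $-1$ independently with probability $1-p(1)/\tilde p(1)\le Ch/\sqrt k$. These later entries have law $p$. The density of $\xi$ with respect to the null law is therefore at most $e^{\Gamma+1}$.

Rejection sampling thus extracts independent copies of $\xi$ from the real flux, accepting a fraction $e^{-\Gamma-1}$. Attach to each accepted component a $\tilde\xi$ drawn from its conditional law, and run the scheme of Theorem 2(iii) on the $\tilde\xi$.

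Given all the $\tilde\xi$, the downgrades are independent, and the selection of boards does not depend on them. Consider a board with at most $c\epsilon k/h$ exceptional members. By Chernoff's bound, w.o.p. it loses at most $\epsilon\sqrt k/2$ in every coordinate, so the real board is perfect. For small $M$, boards with more exceptional members make up at most a quarter of the output. Discarding the imperfect boards gives $Y_N\ge e^{-\Gamma-1}/2$ for large $N$. Finally,
$$\frac{\Gamma}{\log n}\to(1+\epsilon)\frac{h^2}{2D(\bar a)}\qquad(M\to0),$$
and we let $\epsilon\to0$. ∎

The screening raises the margin to a value $\bar a$ that depends only on $\alpha$ and $M$. This agrees with the observation in [2] that the quality reached by discarding poor components does not depend on $m$.

## 5. Summary and conclusions

For small $M$ and positive margin, the constrained binary DCP has three phases. Below $\alpha_0$, the whole flux can be used, apart from a fraction $e^{-\Theta(\sqrt N)}$. Between $\alpha_0$ and $\alpha_c$, a fresh stock contains exponentially many perfect boards, yet the best possible yield is a positive power of $M$. Above $\alpha_c$, a fresh stock contains none.

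Because the errors in (11) and (12) are powers of $M$, they determine the required stock up to a factor $1+o(1)$. At fixed margin $a>0$, letting $k\to\infty$ and then $P/k\to\infty$,
$$N_{\text{one board}}\sim\frac ke\,\Phi(a)^{-P/k},\qquad N_{\text{zero wastage}}\sim\frac ke\,e^{D(a)P/k}.$$
For the plain majority vote $\kappa=0$ at fixed $m<0$, the gap between the thresholds is unbounded. As $M\to0$, (11) gives $\alpha_c\sim M\log_2(1/M)$, whereas (3) and Theorem 2(i) give $\alpha_0\le(2+o(1))M$.

Two questions remain open. Our bounds do not meet when $M$ is of order one, so they do not establish the replica value $0.59$ found in [2] for boards of unrestricted size. Also, the scheme of Section 4.3 samples from a planted posterior, and we do not know whether $\alpha_0$ can be approached in polynomial time.
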